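\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\SW}{\mathrm{Sw}}
\newcommand{\Bern}{\mathsf{Bern}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\mask}{\mathbf{M}}
\newcommand{\Wd}{\mathbb{W}}
\newcommand{\Md}{\mathbb{M}}
\newcommand{\good}{\mathcal{S}}

\begin{document}
\title{A Short Proof of the Information-Theoretic Thresholds for Noisy Bipartite Latent-Space Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

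\begin{abstract}
G\"obel, Pappik and Schiller determined, up to a logarithmic factor, when a dense bipartite Gaussian random geometric graph can be told apart from an Erd\H{o}s--R\'enyi graph if only the entries in a random mask depend on the geometry. We give a short and self-contained proof of their thresholds, in both directions and for both known and unknown masks. Their assumption $d\gg\log(n)^3$ on the dimension is not needed.

The main step writes a nearly isotropic Gaussian vector as independent noise plus a small remainder. This bounds the expected signed weight of every subgraph by a product over its edges, and these products can be summed directly over degree sequences. One argument covers all fixed edge densities, and it uses neither Fourier inversion nor hypercontractivity.
\end{abstract}
\maketitle

\section{Introduction}

Many network models give each vertex a hidden feature vector and let these vectors decide which edges are present. In a random geometric graph (RGG), the vectors are independent random points in $d$ dimensions, and each edge is obtained by thresholding an inner product. For very large $d$, the result cannot be distinguished from an Erd\H{o}s--R\'enyi graph of the same density \cite{DGLU}. A basic problem is to locate the dimension at which this happens.

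For $n$ points on the sphere and constant edge density, the transition is at $d\asymp n^3$ \cite{BDER}. Sparse graphs were studied in \cite{LMSY}, and sharp thresholds over wide ranges of densities were recently found in \cite{DMSWX1,DMSWX2,HMS}. Other works change the connection function \cite{LR2,MWX,HL}, resample edges at random \cite{LR1}, or reveal only some entries of a Wishart matrix \cite{BBH}.

For \emph{bipartite Gaussian RGGs} in which a random subset of the entries is resampled, G\"obel, Pappik and Schiller \cite{GPS} found thresholds that are tight up to a logarithmic factor. To our knowledge, theirs is the only proof so far. In this work, we derive the same thresholds by elementary means. The only external estimate we need is the standard bound on the extreme singular values of a Gaussian matrix.

\subsection{The model and the two testing problems}
Let $R$ be a set of $n$ rows and $L$ a set of $m\ge n$ columns. We always write $u$ for a row and $v$ for a column. Let $\Md(n,m,p)$, or just $\Md$, be the law of an $n\times m$ matrix with i.i.d.\ $\Bern(p)$ entries.

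\begin{definition}[The distributions $\Wd_\mask$ and $\Wd$]
Draw independent latent vectors $\x_w\sim\mathcal N(0,\I_d)$ for $w\in R\cup L$. Put $z_{uv}=\langle\x_u,\x_v\rangle/\sqrt d$, and choose $\tau=\tau(d,p)$ with $\Prb(z_{uv}\le\tau)=p$. For a mask $\mask\in\{0,1\}^{R\times L}$, let $\Wd_\mask$ be the law of the matrix $A$ with
\[
A_{uv}=\begin{cases}\mathbf 1(z_{uv}\le\tau)&\text{if }\mask_{uv}=1,\\ \text{an independent $\Bern(p)$ variable}&\text{if }\mask_{uv}=0.\end{cases}
\]
Let $\Wd=\E_\mask[\Wd_\mask]$, where $\mask\sim\Md(n,m,q)$.
\end{definition}

\begin{problem}[Unknown masks]
Given $A$, test $H_0\colon A\sim\Md$ against $H_1\colon A\sim\Wd$.
\end{problem}

\begin{problem}[Known masks]
Given $\mask\sim\Md(n,m,q)$ and $A$, test $H_0\colon A\sim\Md$ against $H_1\colon A\sim\Wd_\mask$.
\end{problem}

\subsection{Results}
Throughout, $p\in(0,1)$ is fixed, $n\ge4$, and $m\ge n$, $d\ge1$ and $q\in(0,1]$ are arbitrary functions of $n$. Asymptotic notation refers to $n\to\infty$, and $a\ll b$ means $a/b\to0$. The letters $C,c$ denote positive constants that depend only on $p$ and may change from line to line. The following are the two main theorems of \cite{GPS}.

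\begin{theorem}[Thresholds for unknown masks]\label{thm:unknown}
If $p\ne\frac12$, then
\[
\dtv(\Wd,\Md)=\begin{cases}1-o(1)&\text{if } d\ll nmq^4\ \text{ or }\ d\ll m\sqrt n\,q^2,\\ o(1)&\text{if } d\gg nmq^4\log n\ \text{ and }\ d\gg m\sqrt n\,q^2\log n.\end{cases}
\]
If $p=\frac12$, then $\dtv(\Wd,\Md)$ is $1-o(1)$ for $d\ll nmq^4$, and $o(1)$ for $d\gg nmq^4\log n$.
\end{theorem}

\begin{theorem}[Thresholds for known masks]\label{thm:known}
The following holds with probability $1-o(1)$ over $\mask\sim\Md(n,m,q)$. If $p\ne\frac12$, then
\[
\dtv(\Wd_\mask,\Md)=\begin{cases}1-o(1)&\text{if } d\ll nmq^2\ \text{ or }\ d\ll m\sqrt n\,q,\\ o(1)&\text{if } d\gg nmq^2\log n\ \text{ and }\ d\gg m\sqrt n\,q\log n.\end{cases}
\]
If $p=\frac12$, then $\dtv(\Wd_\mask,\Md)$ is $1-o(1)$ for $d\ll nmq^2$, and $o(1)$ for $d\gg nmq^2\log n$.
\end{theorem}

\textbf{All dimensions.} In \cite{GPS}, both theorems are stated for $d\gg\log(n)^3$, and the authors expect this restriction to be removable. Our proof confirms this. It also gives a non-asymptotic bound on the distance (Theorem~\ref{thm:hard}).

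\textbf{Known vs.\ unknown masks.} We treat the two problems together by setting
\begin{equation}\label{eq:lambda}
(\lambda,\Delta)=\begin{cases}\big(q^2,\ \dtv(\Wd,\Md)\big)&\text{for unknown masks},\\ \big(q,\ \E_\mask[\dtv(\Wd_\mask,\Md)]\big)&\text{for known masks}.\end{cases}
\end{equation}
For known masks, Markov's inequality, applied to $\dtv(\Wd_\mask,\Md)$ or to $1-\dtv(\Wd_\mask,\Md)$, turns $\Delta\to0$ and $\Delta\to1$ into the statements of Theorem~\ref{thm:known}. It therefore suffices to study $\Delta$. Theorem~\ref{thm:hard} shows $\Delta\to0$, and Theorem~\ref{thm:tests} shows $\Delta\to1$, in the claimed regimes.

\section{Technical Contributions}

\subsection{Second moment method}
We identify a graph $\alpha\subseteq K_{n,m}$ with its set of edges.

\begin{definition}[Signed weights]
The \emph{signed weight} of $\alpha$ is
\[
\SW(\alpha)=\prod_{uv\in\alpha}f(z_{uv}),\qquad\text{where}\quad f(z)=\frac{\mathbf 1(z\le\tau)-p}{\sqrt{p(1-p)}}.
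\]
\end{definition}

As in \cite{GPS}, which builds on \cite{BBH,LR2}, we condition on a likely event $\good$ and pass to the $\chi^2$-divergence. This leaves the task of bounding
\begin{equation}\label{eq:sum}
Z=\sum_{\emptyset\ne\alpha\subseteq K_{n,m}}\lambda^{|\alpha|}\,\E[\SW(\alpha)\mid\good]^2 .
\end{equation}

\subsection{Challenges in previous work}
The sum \eqref{eq:sum} includes graphs with up to $nm$ edges, which are out of reach of the bounds for small patterns in \cite{BB}. In \cite{GPS}, the conditional signed weight of a star is split into an explicit polynomial and a remainder, using Fourier inversion and a series expansion of characteristic functions. For $p=\frac12$, graphs with leaves contribute nothing and the sum is bounded directly.

For $p\ne\frac12$, leaves are a real obstacle. There, \cite{GPS} passes to an exponential moment, estimates the variances of the polynomials, applies hypercontractivity, and treats single edges by a further expansion. We avoid these steps by proving an upper bound on signed weights that already accounts for leaves.

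\subsection{Bounding expected signed weights}
Let $k_w$ be the degree of the vertex $w$ in $\alpha$. Call an edge \emph{pendant} if at least one endpoint has degree one, and \emph{isolated} if both do. Put $r_{uv}=2$ for pendant edges and $r_{uv}=1$ for all other edges.

\begin{proposition}[Bound on signed weights]\label{prop:main}
There is an event $\good$, determined by the latent vectors, with $\Prb(\good)\ge1-3/n$, such that the following holds for every $\alpha\subseteq K_{n,m}$.
\begin{enumerate}
\item[(i)] $\E[\SW(\alpha)\mid\good]=0$ if $\alpha$ has an isolated edge, or if $p=\frac12$ and $\alpha$ has a pendant edge.
\item[(ii)] $\displaystyle \E[\SW(\alpha)\mid\good]^2\le C^{|\alpha|}\prod_{uv\in\alpha}\Big(\frac{k_uk_v\log n}{d}\Big)^{r_{uv}/2}$.
\item[(iii)] $\displaystyle |\E[\SW(\alpha)]|\le C_{|\alpha|}\prod_{uv\in\alpha}d^{-r_{uv}/4}$, where $C_{|\alpha|}$ depends only on $p$ and $|\alpha|$.
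\end{enumerate}
\end{proposition}

Parts (i) and (ii) give hardness, and part (iii) bounds the variances of the tests. The proof, in Section~\ref{sec:prop}, has three ingredients.

\textbf{Splitting off independent noise.} A Gaussian vector whose covariance is $\delta$-close to the identity is the sum of independent noise and a remainder of size $\sqrt\delta$. Averaging over the noise replaces each factor $f$ by a smooth function that nearly vanishes at the origin. Each edge thus contributes about $\sqrt\delta$. Splitting a covariance in this way is a classical device, recently used for concentration inequalities in \cite{ZV}. Related moment bounds for functions of weakly correlated Gaussians, proved by Hermite expansions, appear in \cite{Taqqu,BS}.

\textbf{Pendant edges count twice.} Flipping the sign of the latent vector of a leaf replaces $f$ by its even part on that edge. In \cite{GPS}, this symmetry removes leaves when $p=\frac12$. We use it for every $p$: the smoothed even part has no linear term, so it contributes $\delta$ instead of $\sqrt\delta$.

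\textbf{Conditioning on directions only.} Our event $\good$ is a restricted isometry property \cite{CT} of the \emph{normalized} row vectors. Their lengths keep their original law, so isolated edges still have mean exactly zero.

\subsection{Summing over degree sequences}
Counting pairings of half-edges, as in the configuration model \cite{Bol}, bounds the number of graphs with given degrees by another product over edges. Together with (ii), this bounds the contribution of a degree sequence to \eqref{eq:sum} by a product over vertices. The sum over all degree sequences then factorizes.

\section{Outlook}
The factor $\log n$ enters our proof only through the union bound that makes $\good$ likely. We do not remove it. If (ii) holds without the conditioning and without the logarithm, then Section~\ref{sec:hard} closes the remaining gap. The case $p=o(1)$ is not addressed here, since our constants depend on $p$.

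\section{Preliminaries}

Let $\Phi$ and $\phi$ be the standard Gaussian distribution function and density, and let $\|\cdot\|_j$ denote the $L^j$ norm of a random variable. We use the following two facts.

\begin{theorem}[{\cite[Theorem II.13]{DS}}]\label{thm:ds}
Let $k\le d$ and $t\ge0$. With probability at least $1-2e^{-t^2/2}$, all singular values of a $k\times d$ matrix with i.i.d.\ $\mathcal N(0,1)$ entries lie within $\sqrt k+t$ of $\sqrt d$.
\end{theorem}

\begin{lemma}\label{lem:scale}
For all $y\in\mathbb R$ and $\sigma>0$, we have $|\Phi(y/\sigma)-\Phi(y)|\le|\sigma-1|$.
\end{lemma}
\begin{proof}
For $\sigma\ge\frac12$, the derivative of $\Phi(y/\sigma)$ in $\sigma$ is at most $2\sup_x|x|\phi(x)\le1$ in absolute value. For $\sigma<\frac12$, the left side is at most $\frac12$, since $y/\sigma$ and $y$ have the same sign.
\end{proof}

For a row $u$, let $\sigma_u=\|\x_u\|/\sqrt d$ and $\theta_u=\x_u/\|\x_u\|$. These are independent, and $z_{uv}=\sigma_u\langle\theta_u,\x_v\rangle$. Hence
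\begin{equation}\label{eq:mean}
\Prb(z_{uv}\le\tau\mid\x_u)=\Phi(\tau/\sigma_u)\qquad\text{and}\qquad\E[\Phi(\tau/\sigma_u)]=p .
\end{equation}
For a non-empty set $U\subseteq R$, let $\G_U=(\langle\theta_u,\theta_{u'}\rangle)_{u,u'\in U}$. We measure the deviations of lengths and of directions by
\[
b_u=|\Phi(\tau/\sigma_u)-p|\qquad\text{and}\qquad\delta_U=\min\{1,\|\G_U-\I\|_{\mathrm{op}}\}.
\]

\begin{lemma}[Lengths and directions]\label{lem:conc}
For all $j\ge1$ and $t\ge0$,
\[
\|b_u\|_j\le C\sqrt{j/d}\qquad\text{and}\qquad\Prb\Big(\delta_U>8\big(\sqrt{|U|}+t\big)/\sqrt d\Big)\le2e^{-t^2/2}.
\]
\end{lemma}
\begin{proof}
Integrating the tail bound of Theorem~\ref{thm:ds} with $k=1$ gives $\|\sigma_u-1\|_j\le C\sqrt{j/d}$. By \eqref{eq:mean} and Lemma~\ref{lem:scale}, $b_u\le|\sigma_u-1|+\E|\sigma_u-1|$. This proves the first bound.

For the second, put $s=(\sqrt{|U|}+t)/\sqrt d$. As $\delta_U\le1$, we may assume $s<\frac18$. With probability at least $1-2e^{-t^2/2}$, the eigenvalues of $(\langle\x_u,\x_{u'}\rangle/d)_{u,u'\in U}$ lie in $[(1-s)^2,(1+s)^2]$, and then so do its diagonal entries $\sigma_u^2$. In that case the eigenvalues of $\G_U$ lie between $(\frac{1-s}{1+s})^2$ and $(\frac{1+s}{1-s})^2$, so $\delta_U\le4s/(1-s)^2\le8s$.
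\end{proof}

\section{Information-Theoretic Hardness}\label{sec:hard}

This section derives the following bound from Proposition~\ref{prop:main}.

\begin{theorem}[Hardness for known and unknown masks]\label{thm:hard}
With $\lambda$ and $\Delta$ as in \eqref{eq:lambda}, we have $\Delta\le3/n+C\varepsilon$, where
\[
\varepsilon=\lambda\sqrt{\frac{nm\log n}{d}}+\mathbf 1\big(p\ne\tfrac12\big)\,\frac{\lambda m\sqrt n\log n}{d}.
\]
\end{theorem}

Note that $\varepsilon\to0$ in each regime where Theorems~\ref{thm:unknown} and~\ref{thm:known} claim a distance of $o(1)$.

\subsection{From total variation to signed weights}
Let $\xi_{uv}=(A_{uv}-p)/\sqrt{p(1-p)}$. The products $\xi_\alpha=\prod_{uv\in\alpha}\xi_{uv}$ are orthonormal under $\Md$.

\begin{lemma}\label{lem:parseval}
With $Z$ as in \eqref{eq:sum}, we have $\Delta\le3/n+\frac12\sqrt Z$.
\end{lemma}
\begin{proof}
Conditioning the latent vectors on $\good$ changes $\Wd$ and each $\Wd_\mask$ by at most $3/n$ in total variation. Given the latent vectors and the mask, the likelihood ratio of $A$ with respect to $\Md$ is $\prod_{u,v}(1+\mask_{uv}f(z_{uv})\xi_{uv})$. Expanding the product and averaging, we see that the conditioned versions of $\Wd_\mask$ and $\Wd$ have likelihood ratios
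\[
\sum_{\alpha\subseteq\mask}\E[\SW(\alpha)\mid\good]\,\xi_\alpha\qquad\text{and}\qquad\sum_{\alpha}q^{|\alpha|}\,\E[\SW(\alpha)\mid\good]\,\xi_\alpha .
\]
Under $\Md$, the second has variance $Z$ with $\lambda=q^2$. The variance of the first, averaged over $\mask$, is $Z$ with $\lambda=q$, because $\Prb(\alpha\subseteq\mask)=q^{|\alpha|}$. Total variation is at most half the standard deviation of the likelihood ratio. This, and Jensen's inequality for the average over $\mask$, proves the lemma.
\end{proof}

\subsection{Evaluating the sum}
For $x>0$, define $\omega_0(x)=1$, $\omega_1(x)=x$, and $\omega_j(x)=(x/j)^{j/2}$ for $j\ge2$. If $j\ge2$ and $i=\lfloor j/2\rfloor$, then $j\ge i+1$, so
\[
\omega_j(x)\le(x/j)^i+(x/j)^{i+1}\le\frac{x^i}{i!}+\frac{x^{i+1}}{(i+1)!}.
\]
Each $i\ge1$ arises from two values of $j$, and therefore
\begin{equation}\label{eq:omega}
\sum_{j\ge0}\omega_j(x)\le1+5(e^x-1)\le e^{5x}.
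\end{equation}

\begin{lemma}[Graphs with $k$ edges]\label{lem:count}
For every $k\ge1$, we have $\sum_{|\alpha|=k}\lambda^k\,\E[\SW(\alpha)\mid\good]^2\le(C\varepsilon)^k$.
\end{lemma}
\begin{proof}
Fix a degree sequence $(k_w)_{w\in R\cup L}$ whose contribution to the sum is non-zero. Among the graphs with these degrees, let $\alpha$ maximize $\E[\SW(\alpha)\mid\good]^2$.

Attach $k_w$ half-edges to each vertex $w$. There are $k!$ ways to match the half-edges in $R$ to those in $L$, and every graph with the given degrees arises from $\prod_wk_w!$ of them. Since $j!\ge(j/e)^j$, the number of such graphs is at most
\[
\frac{k!}{\prod_wk_w!}\le\prod_{uv\in\alpha}\frac{e^2k}{k_uk_v}.
\]
By Proposition~\ref{prop:main}(ii), the degree sequence thus contributes at most
\begin{equation}\label{eq:class}
C^k\prod_{uv\in\alpha}\frac{\lambda k}{k_uk_v}\Big(\frac{k_uk_v\log n}{d}\Big)^{r_{uv}/2}.
\end{equation}
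Let $n_w\in\{n,m\}$ be the size of the side containing $w$. Put
\[
\gamma_w=\frac{k}{n_w}\quad\text{if }k_w=1,\qquad\qquad\gamma_w=\sqrt{\frac{k}{k_wn_w}}\quad\text{if }k_w\ge2 .
\]
The factor of each edge $uv$ in \eqref{eq:class} is at most $\varepsilon\gamma_u\gamma_v$, as we now check.
\begin{itemize}
\item If $uv$ is not pendant, its factor equals $\lambda\sqrt{nm\log(n)/d}\cdot\gamma_u\gamma_v$.
\item If $uv$ is pendant, its factor equals $\lambda k\log(n)/d$. By Proposition~\ref{prop:main}(i), we have $p\ne\frac12$, and only one endpoint has degree one. The other has degree at most $k$, so $\gamma_u\gamma_v\ge k/\max\{m\sqrt n,n\sqrt m\}=k/(m\sqrt n)$.
\end{itemize}
Hence \eqref{eq:class} is at most
\[
(C\varepsilon)^k\prod_{w\colon k_w\ge1}\gamma_w^{k_w}=(C\varepsilon)^k\prod_{w\in R\cup L}\omega_{k_w}(k/n_w).
\]
We sum this over all sequences $(k_w)$ of non-negative integers. By \eqref{eq:omega}, the result is at most
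\[
(C\varepsilon)^k\big(e^{5k/n}\big)^n\big(e^{5k/m}\big)^m=(Ce^{10}\varepsilon)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $C$ be the constant from Lemma~\ref{lem:count}. If $C\varepsilon>\frac12$, then $\Delta\le1\le2C\varepsilon$. Otherwise, since a graph with one edge contributes nothing, $Z\le\sum_{k\ge2}(C\varepsilon)^k\le2(C\varepsilon)^2$. Now apply Lemma~\ref{lem:parseval}.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

\subsection{Smoothing a star}
Let $f_1=f$, and let $f_2(z)=\frac12(f(z)+f(-z))$ be the even part of $f$.

\begin{lemma}[Signed weights of stars]\label{lem:star}
Fix the row vectors, a column $v$, a non-empty set $U\subseteq R$, and numbers $r_u\in\{1,2\}$ for $u\in U$. Then
\[
\Big|\E_{\x_v}\Big[\prod_{u\in U}f_{r_u}(z_{uv})\Big]\Big|\le C^{|U|}\prod_{u\in U}(\delta_U+b_u)^{r_u/2}.
\]
\end{lemma}
\begin{proof}
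Write $\delta=\delta_U$. Since $|f|\le C$, we may assume $\delta\le\frac12$. Then $\G_U=(1-\delta)\I+\delta\Sigma$ for a symmetric matrix $\Sigma$ with eigenvalues in $[0,2]$. So $(\langle\theta_u,\x_v\rangle)_{u\in U}\sim\mathcal N(0,\G_U)$ has the same law as
\[
\sqrt{1-\delta}\,g+\sqrt\delta\,h,\qquad\text{with independent } g\sim\mathcal N(0,\I)\text{ and } h\sim\mathcal N(0,\Sigma).
\]
Given $h$, the coordinates of this vector are independent. Averaging over $g_u$ turns the factor of $u$ into $F_u(\sqrt\delta h_u)$ if $r_u=1$, where
\[
F_u(y)=\frac{1}{\sqrt{p(1-p)}}\Big(\Phi\Big(\frac{\tau/\sigma_u-y}{\sqrt{1-\delta}}\Big)-p\Big).
\]
If $r_u=2$, then by the symmetry of $g_u$ we get the even part of $F_u$ at the same point.

We have $|F_u'|,|F_u''|\le C$ everywhere, and $|F_u(0)|\le C(\delta+b_u)$ by Lemma~\ref{lem:scale}. Taylor's theorem gives
\[
|F_u(y)|\le C(\delta+b_u+|y|)\qquad\text{and}\qquad\tfrac12|F_u(y)+F_u(-y)|\le C(\delta+b_u+y^2).
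\]
Take $y=\sqrt\delta h_u$ and recall that $\delta+b_u\le2$. In both cases, the averaged factor of $u$ is at most $C(\delta+b_u)^{r_u/2}(1+h_u^2)$ in absolute value. It remains to average over $h$:
\[
\E\Big[\prod_{u\in U}(1+h_u^2)\Big]\le8^{|U|}\,\E\big[e^{\|h\|^2/8}\big]=8^{|U|}\det(\I-\Sigma/4)^{-1/2}\le(8\sqrt2)^{|U|}.\qedhere
\]
\end{proof}

\subsection{From stars to arbitrary graphs}
Define the good event
\[
\good=\Big\{\delta_U\le24\sqrt{|U|\log(n)/d}\ \text{ for all non-empty }U\subseteq R\Big\}.
\]
Lemma~\ref{lem:conc} with $t=2\sqrt{|U|\log n}$ gives $1-\Prb(\good)\le\sum_{j\ge1}n^j\cdot2n^{-2j}\le3/n$. The event $\good$ depends only on the directions $\theta_u$. It is also invariant under flipping the sign of any latent vector, since this conjugates each $\G_U$ by a diagonal sign matrix.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For each pendant edge of $\alpha$, choose an endpoint of degree one and multiply its latent vector by an independent uniform sign. This preserves the conditional law given $\good$, and it affects no other edge of $\alpha$. Averaging over the signs gives
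\begin{equation}\label{eq:flip}
\E[\SW(\alpha)\mid\good]=\E\Big[\prod_{uv\in\alpha}f_{r_{uv}}(z_{uv})\ \Big|\ \good\Big].
\end{equation}

(i) If $p=\frac12$, then $\tau=0$ and $f_2$ vanishes away from $0$. So \eqref{eq:flip} is zero if $\alpha$ has a pendant edge. Now let $p$ be arbitrary and let $uv$ be an isolated edge. Averaging $\SW(\alpha)$ over $\x_v$ turns $f(z_{uv})$ into a constant multiple of $\Phi(\tau/\sigma_u)-p$. This has mean zero by \eqref{eq:mean}, and it is independent of $\good$ and the remaining factors jointly.

(ii) Let $\Gamma(v)$ be the set of neighbors of $v$ in $\alpha$. Given the row vectors, the column vectors are independent. Applying Lemma~\ref{lem:star} to each non-isolated column in \eqref{eq:flip} yields
\begin{equation}\label{eq:product}
|\E[\SW(\alpha)\mid\good]|\le C^{|\alpha|}\,\E\Big[\prod_{uv\in\alpha}(\delta_{\Gamma(v)}+b_u)^{r_{uv}/2}\ \Big|\ \good\Big].
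\end{equation}
On $\good$, we have $\delta_{\Gamma(v)}\le24\sqrt{k_v\log(n)/d}$. The $b_u$ are independent of each other and of $\good$, and $b_u$ appears in $k_u$ factors. We apply H\"older's inequality with exponent $k_u$ in each row, and use $r_{uv}/2\le1$. This bounds the expectation on the right of \eqref{eq:product} by
\[
\prod_{uv\in\alpha}\Big(24\sqrt{k_v\log(n)/d}+\|b_u\|_{k_u}\Big)^{r_{uv}/2}\le C^{|\alpha|}\prod_{uv\in\alpha}\Big(\frac{k_uk_v\log n}{d}\Big)^{r_{uv}/4},
\]
where the last step is Lemma~\ref{lem:conc}. Squaring gives (ii).

(iii) By the same arguments, \eqref{eq:flip} and \eqref{eq:product} hold without the conditioning. Lemma~\ref{lem:conc} gives $\|\delta_{\Gamma(v)}+b_u\|_{|\alpha|}\le C_{|\alpha|}/\sqrt d$. H\"older's inequality with exponent $|\alpha|$ now proves (iii).
\end{proof}

\section{Algorithmic upper bounds}

We use the same tests as \cite{GPS}, namely the counts of signed wedges $K_{1,2}$ and of signed four-cycles $K_{2,2}$. Here $K_{s,2}$ has $s$ rows and two columns. We first bound their expected signed weights from below (for wedges, see also \cite{BB}).

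\begin{lemma}[Size of the signal]\label{lem:signal}
For all $d\ge1$, we have $\E[\SW(K_{2,2})]\ge c/d$. If $p\ne\frac12$, then also $\E[\SW(K_{1,2})]\ge c/d$.
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'$ be independent copies of $\sigma_u$. As $d\to\infty$, we have $\sigma\to1$ in probability, and so $\tau\to\tau_*=\Phi^{-1}(p)$ by \eqref{eq:mean}.

For rows $u\ne u'$, put $\kappa=\E_{\x_v}[f(z_{uv})f(z_{u'v})]$, so that $\E[\SW(K_{2,2})]=\E[\kappa^2]$. Since $\E[\langle\x_u,\x_{u'}\rangle^2]=d$, Cauchy--Schwarz gives
\[
\sqrt{d\,\E[\kappa^2]}\ge\E[\kappa\,\langle\x_u,\x_{u'}\rangle]=\E_{\x_v}\big\|\E_{\x_u}[f(z_{uv})\,\x_u]\big\|^2=\frac{\E[\phi(\tau/\sigma)^2]}{p(1-p)}.
\]
In the last step, only the component of $\x_u$ along $\x_v$ contributes, and $\int_{-\infty}^yx\phi(x)\,\mathrm dx=-\phi(y)$. The right side is positive for every $d$ and has a positive limit, so it is at least $c$.

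For wedges, \eqref{eq:mean} gives
\[
2p(1-p)\,d\;\E[\SW(K_{1,2})]=\E[Y^2],\qquad\text{where}\quad Y=\sqrt d\,\big(\Phi(\tau/\sigma)-\Phi(\tau/\sigma')\big).
\]
If $p\ne\frac12$, then $\tau\ne0$, so $\E[Y^2]>0$ for every $d$. By the central limit theorem, $\sqrt d(\sigma-\sigma')$ converges in law to $\mathcal N(0,1)$. By the mean value theorem, $Y$ then converges in law to $\mathcal N(0,\tau_*^2\phi(\tau_*)^2)$. As $\tau_*\ne0$, Fatou's lemma gives $\liminf_d\E[Y^2]>0$.
\end{proof}

\begin{theorem}[Signed four-cycles and signed wedges]\label{thm:tests}
We have $\Delta\to1$ if $d\ll nm\lambda^2$, or if $p\ne\frac12$ and $d\ll m\sqrt n\,\lambda$.
\end{theorem}
\begin{proof}
Let $s=2$ in the first case and $s=1$ in the second. Put $\eta_{uv}=\xi_{uv}$ for unknown masks and $\eta_{uv}=\mask_{uv}\xi_{uv}/\sqrt q$ for known masks. The test statistic is
\[
T=\sum_\alpha\eta_\alpha,\qquad\eta_\alpha=\prod_{uv\in\alpha}\eta_{uv},
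\]
where $\alpha$ ranges over the $N=\binom ns\binom m2$ copies of $K_{s,2}$. Subscripts $0$ and $1$ refer to the two hypotheses, and all expectations include the randomness of the mask.

Under $H_0$, the $\eta_{uv}$ are independent with mean $0$ and variance $1$, so $\E_0[T]=0$ and $\Var_0(T)=N$. Under $H_1$ and given the latent vectors, they are independent with means $\sqrt\lambda f(z_{uv})$. Their conditional second moments depend only on $z_{uv}$ and are at most $C$. In particular, $\E_1[T]\ge cN\lambda^s/d$ by Lemma~\ref{lem:signal}.

To bound $\Var_1(T)$, consider copies $\alpha,\beta$ that share $i$ rows and $j$ columns, and hence $ij$ edges. There are at most $CN^2n^{-i}m^{-j}$ such pairs. If $i=j=0$, then $\eta_\alpha$ and $\eta_\beta$ are independent. Otherwise, condition on the latent vectors of the shared vertices. Then $\SW(\alpha\setminus\beta)$ and $\SW(\beta\setminus\alpha)$ are independent and identically distributed, so their product $\SW(\alpha\triangle\beta)$ has a non-negative conditional mean. We may therefore replace the second moments on the shared edges by $C$, and obtain
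\[
\mathrm{Cov}_1(\eta_\alpha,\eta_\beta)\le\E_1[\eta_\alpha\eta_\beta]\le C\lambda^{2s-ij}\,\E[\SW(\alpha\triangle\beta)].
\]
Thus these pairs contribute at most a constant times
\[
\rho_{ij}=n^{-i}m^{-j}\lambda^{-ij}d^2\,\E[\SW(\alpha\triangle\beta)]
\]
to $\Var_1(T)/\E_1[T]^2$. Also $\Var_0(T)/\E_1[T]^2\le C\rho_{s2}$. We show that $\rho_{ij}\to0$ for all $(i,j)\ne(0,0)$, using Proposition~\ref{prop:main}(iii).

\textbf{Four-cycles.} Here $\alpha\triangle\beta$ has $8-2ij$ edges, so
\[
\rho_{ij}\le Cn^{-i}m^{-j}\big(\sqrt d/\lambda\big)^{ij}.
\]
If $ij=0$, this is at most $C/n$. Otherwise it is $o(1)$, because $\sqrt d/\lambda\ll\sqrt{nm}$ and $ij/2\le\min\{i,j\}$.

\textbf{Wedges.} Here $\alpha\triangle\beta$ has $4-2ij$ edges, of which at least $4-2j$ are pendant. So
\[
\rho_{1j}\le\frac Cn\Big(\frac{d}{m\lambda}\Big)^j\qquad\text{and}\qquad\rho_{0j}\le C\Big(\frac{\sqrt d}{m}\Big)^j.
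\]
The first is $o(1)$ for $0\le j\le2$, because $d/(m\lambda)\ll\sqrt n$. The second is $o(1)$ for $j\ge1$, because $d\ll m^{3/2}$.

By Chebyshev's inequality, the test that rejects $H_0$ when $T>\frac12\E_1[T]$ has error probability $o(1)$ under both hypotheses. The sum of its two error probabilities is at least $1-\Delta$, so $\Delta\to1$.
\end{proof}

Substituting $\lambda=q^2$ and $\lambda=q$ into Theorems~\ref{thm:hard} and~\ref{thm:tests} proves Theorems~\ref{thm:unknown} and~\ref{thm:known}.

\end{document}
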